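# Exact Growth Rate of Dynamical Casimir Photons in an Optomechanical Cavity with a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time growth rate of the photon number in a modulated lossy cavity containing a Bose-Einstein condensate. The master equation is treated without mean-field factorization, for any atom number and with all momentum states. For classical mirror motion, every moment of the photon number grows at a rate fixed by the Floquet exponent of a linear cavity in which the atoms form a perfect grating. The Casimir resonance therefore lies at the cavity frequency of this grating, and not at that of the initial condensate. The exponential growth is proved to start from the vacuum and to drive the grating to perfection. For a quantized mirror with weak coupling $g$, the same growth law holds until the photon number reaches $g^{-2+o(1)}$, and the photon number never exceeds a constant times $g^{-2}$.

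## I. Introduction

Light scattered by a Bose-Einstein condensate (BEC) imprints a density grating on the atoms, which then acts back on the light. This feedback underlies superradiant Rayleigh scattering [1], collective atomic recoil lasing (CARL) [2] and self-organization in cavities [3, 4]. In a standing-wave cavity, the position of the atoms sets the resonance frequency, while the photon number sets the depth of the lattice they feel.

A movable mirror provides a second mechanical coupling [5]. Near twice the cavity frequency it converts phonons into photon pairs. This process and its back-reaction have been studied in cavities without atoms [6, 7], and analytic descriptions of parametric amplification with a quantized pump have been given recently [8].

Such pair creation is the dynamical Casimir effect (DCE) [9–11], which has been observed in superconducting circuits [12]. An empty cavity above threshold fills with photons exponentially fast, but atoms can limit the growth through an effective Kerr nonlinearity [13]. Mahajan, Aggarwal, Bhattacherjee and ManMohan [14] combined the DCE with superradiant scattering by a BEC. They integrated mean-field equations with two momentum states, and found more photons for a classical mirror than for a quantized one. Motazedifard et al. [15] later studied Casimir emission in a BEC-optomechanical cavity with one Bogoliubov mode and linearized fluctuations. Few-mode descriptions need a shallow lattice, so they cannot decide whether amplification survives once the Casimir photons have made the lattice deep. To our knowledge, neither the threshold nor the growth rate has been found for freely recoiling atoms.

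Here we obtain both, first for classical and then for quantized mirror motion. The proof rests on the approximate conservation of the atomic action, which is delicate at the separatrix of the lattice. Classical averaging through a separatrix excludes a set of initial data [16], and quantum crossings under a prescribed sweep have been described by Landau-Zener networks [17]. We need an operator inequality valid in every state. We derive it by combining averaging with a regularized escape function, a device borrowed from scattering theory [18, 19].

## II. CARL-BEC Model with Classical Mirror Motion

The system consists of $N$ noninteracting bosons and one cavity mode with photon number $n=a^\dagger a$. We set $\hbar$ and the recoil frequency $\omega_r$ equal to one. The coordinate $z_j$ is the position of atom $j$ times the cavity wavenumber. As in [14], wave functions have period $\pi$ in each $z_j$, and $p_j=-i\partial_{z_j}$.

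Elimination of the excited state gives each atom the light shift $Un\cos^2z_j$, where $U=4g_0^2/\Delta\neq0$. Here $g_0$ is the atom-photon coupling and $\Delta$ the atomic detuning. If $U<0$ we translate the coordinates by $\pi/2$. For either sign, the Hamiltonian in the rotating frame is

$$
H(t)=K+[\delta(t)+V]\,n+i\chi(t)(a^{\dagger2}-a^2)+i\eta(a^\dagger-a), \tag{1}
$$

$$
K=\sum_jp_j^2,\qquad V=u\sum_j\cos^2z_j,\qquad u=|U|,\qquad \delta(t)=\delta_c(t)+N\min(U,0). \tag{2}
$$

The first term is the kinetic energy. The second contains the empty-cavity detuning $\delta_c$ and the optical lattice. The third is the Casimir term [10], and the last is a pump with real amplitude $\eta$, which may vanish.

Reference [14] takes $\delta_c=-\Delta_c+\omega_c\epsilon_m\sin\Omega t$ and $\chi=(\epsilon_m\Omega/4)\cos\Omega t$, with modulation amplitude $\epsilon_m$. We allow any smooth real functions of a common period $T$ with $\chi(0)\ne0$. The state obeys

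$$
\partial_t\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-n\rho-\rho n),\qquad \kappa>0. \tag{3}
$$

The initial state $\psi_0$ is the photon vacuum times the uniform condensate at rest.

A perfect grating has every atom at a lattice minimum, so that $V=0$. The unpumped cavity amplitude would then obey

$$
\frac{d\alpha}{dt}=-[\kappa+i\delta(t)]\alpha+2\chi(t)\alpha^*. \tag{4}
$$

Let $\Gamma$ be the largest real part of the Floquet exponents of (4), and let $\Gamma_+=\max(\Gamma,0)$.

**Theorem 1.** *For every $N\geq1$ and every integer $k\ge1$,*

$$
\lim_{t\to\infty}\frac1t\ln\langle(1+n)^k\rangle_t=2k\,\Gamma_+ . \tag{5}
$$

*If $\Gamma>0$, the grating becomes perfect in the sense that $\langle nV\rangle_t/\langle n\rangle_t\to0$.*

Throughout, $c$ and $C$ denote positive constants that may change from line to line. $\operatorname{Op}$ denotes Weyl quantization. A dot on an operator denotes its Heisenberg derivative under (3), including any explicit time dependence.

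We first note a crude bound. Put $L=1+n+\sum_j|p_j|$. The Hamiltonian changes $L$ by at most 2, through matrix elements of size $O(L)$, and photon loss lowers $L$. Hence $d\langle L^q\rangle/dt\le C_*q\langle L^q\rangle+C_q$ with $C_*$ independent of $q$, and

$$
\langle L^q\rangle_t\le C_q\,e^{C_*q(t-t')}\langle L^q\rangle_{t'},\qquad t\ge t'. \tag{6}
$$

This bound is uniform under truncation of the basis, so it constructs the evolution in the usual way (compare [20]). The same estimate shows that the no-jump propagator $\mathcal U(t,t')$, generated by $\mathcal G=-iH-\kappa n$, acts smoothly on the space $\mathcal S$ of vectors with all moments of $L$ finite. Operator inequalities are understood on $\mathcal S$.

The proof uses two lemmas, derived in Appendices A and B. For given $k$, put

$$
\mathcal E=1+n^k+\sum_jp_j^{2k},\qquad M=1+n+K .
$$

**Lemma 1.** *For every $\varepsilon>0$ and $0<\sigma\le1/10$ there is a symmetric $T$-periodic operator $\mathcal P(t)$ with*

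$$
n^kV+\sum_jp_j^{2k}\le\mathcal P\le C\mathcal E,\qquad \dot{\mathcal P}\le\varepsilon\mathcal E+C. \tag{7}
$$

*For $k=1$, also $\mathcal P\le\varepsilon n+C(1+K+nV)$. The operator $M^{-s}[a^2,\mathcal P]M^{-s}$ is bounded for $s=k/2+3\sigma/4$.*

**Lemma 2.** *There are normalized smooth bosonic states $\varphi$ with arbitrarily small $\langle V\rangle_\varphi$ and the following property. For every coherent state $|\alpha\rangle$ and every $t_0>0$, the vector $\mathcal U(t_0,0)(|\alpha\rangle\otimes\varphi)$ is a limit in $\mathcal S$ of vectors $\psi$ that satisfy $\rho(t_0)\ge c_\psi|\psi\rangle\langle\psi|$ with $c_\psi>0$.*

**Upper bound.** Fix $\Gamma'>\Gamma_+$ and define

$$
Q(t,\alpha)=\int_t^\infty e^{-2\Gamma'(t'-t)}|\alpha(t')|^2\,dt',
$$

where $\alpha(t')$ solves (4) with $\alpha(t)=\alpha$. This quadratic form is periodic and positive definite. Along (4) it satisfies $dQ/dt=2\Gamma'Q-|\alpha|^2$.

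Let $\mathcal Q=\operatorname{Op}(Q^k)+C$, with $C$ so large that $\mathcal Q\ge c(1+n^k)$. Pump and vacuum noise contribute terms of lower degree to $\dot{\mathcal Q}$, and these are absorbed by $-k|\alpha|^2Q^{k-1}$. The atoms contribute $V\,i[n,\mathcal Q]$. Thus

$$
\dot{\mathcal Q}\le2k\Gamma'\mathcal Q+C_1n^kV+C.
$$

Put $\mathcal W=\mathcal Q+B\mathcal P$ with $B=C_1/(2k\Gamma')$. By (7), $\dot{\mathcal W}\le2k\Gamma'\mathcal W+B\varepsilon\mathcal E+C$. Also $\mathcal W\ge c\mathcal E$, with $c$ independent of $\varepsilon$. Taking $\varepsilon$ small and renaming $\Gamma'$, we obtain for every $\Gamma'>\Gamma_+$ an operator with

$$
c\mathcal E\le\mathcal W\le C\mathcal E,\qquad \dot{\mathcal W}\le2k\Gamma'\mathcal W+C. \tag{8}
$$

Gronwall's inequality gives the upper bound in (5). This completes the proof when $\Gamma\le0$.

**Lower bound.** Let $\Gamma>0$. By Jensen's inequality it suffices to take $k=1$. The monodromy matrix of (4) has determinant $e^{-2\kappa T}$, so its eigenvalues are real and distinct. Hence there are independent real linear forms $X(t,\alpha)$ and $Y(t,\alpha)$, periodic up to sign, with $dX/dt=\Gamma X$ and $dY/dt=-(\Gamma+2\kappa)Y$.

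For $0<\Gamma'<\Gamma$, the form $Z=X^2-Y^2$ satisfies $dZ/dt-2\Gamma'Z\ge c|\alpha|^2$. Its quantization satisfies the same inequality with right side $cn-C_1nV-C$, for a new constant $C_1$. Put

$$
\mathcal Z=\operatorname{Op}(Z)-B\mathcal P,\qquad 2\Gamma'B=C_1+1 .
$$

For small $\varepsilon$, (7) gives

$$
\dot{\mathcal Z}-2\Gamma'\mathcal Z\ge c\,\mathcal E-C_0,\qquad \mathcal Z\le C(1+n). \tag{9}
$$

Take $\alpha$ on the line $Y(0,\alpha)=0$. In the state $|\alpha\rangle\otimes\varphi$, Lemma 1 gives

$$
\langle\mathcal Z(0)\rangle\ge\big(c-B\varepsilon-C_\varepsilon\langle V\rangle_\varphi\big)|\alpha|^2-C_{\varepsilon,\varphi}.
$$

Choose $\varepsilon$ small, then $\varphi$ from Lemma 2, and then $|\alpha|$ large, so that this exceeds $C_0/(2\Gamma')$. By continuity and Lemma 2, there are a small $t_0>0$ and a unit vector $\psi\in\mathcal S$ with

$$
\langle\psi|\mathcal Z(t_0)|\psi\rangle>\frac{C_0}{2\Gamma'},\qquad \rho(t_0)\ge c|\psi\rangle\langle\psi| . \tag{10}
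$$

By (9), the solution started from $\psi$ has $\langle1+n\rangle_t\ge ce^{2\Gamma't}$. The evolution preserves positivity, so the same bound holds for $\rho(t)$. Letting $\Gamma'\uparrow\Gamma$ proves (5).

**The grating.** Integrate (9) in the state $\rho(t)$. By (5), $\int_0^\infty e^{-2\Gamma't}\langle\mathcal E\rangle_t\,dt$ diverges. It therefore dominates both the initial value and the $C_0$ term, and for large $t$,

$$
\int_0^t\langle\mathcal E\rangle_{t'}\,dt'\le C\langle\mathcal Z\rangle_t\le C_2\langle1+n\rangle_t .
$$

Now apply Lemma 1 again, with a new and arbitrary $\varepsilon$. It gives

$$
\langle nV\rangle_t\le\langle\mathcal P\rangle_t\le\varepsilon C_2\langle1+n\rangle_t+C_\varepsilon(1+t).
$$

Dividing by the exponentially growing $\langle n\rangle_t$ finishes the proof. ∎

For resonant modulation in the rotating-wave approximation, $\delta_c$ and $\chi$ are constant and

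$$
\Gamma=\operatorname{Re}\sqrt{4\chi^2-[\delta_c+N\min(U,0)]^2}-\kappa . \tag{11}
$$

If $U>0$, the atoms collect at the nodes of the field. The growth rate is then exactly that of the empty cavity, however strong the coupling. If $U<0$, they collect at the antinodes and shift the resonance by $NU$, which is twice the shift due to the uniform condensate.

In particular, suppose the modulation is tuned to the initial condensate, $\delta_c=-NU/2$. Then exponential growth occurs if and only if

$$
N^2U^2<4(4\chi^2-\kappa^2). \tag{12}
$$

Both the full momentum ladder and the quantum nature of the motion matter here. On two neighbouring momentum states, $\cos^2z$ has eigenvalues $1/4$ and $3/4$, so a two-state model cannot represent the final grating. For classical atoms the upper bound is false. One atom at rest at a lattice maximum, with $\delta=-u$ and $u>2|\chi|>\kappa$, keeps the cavity on resonance forever although $\Gamma<0$.

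## III. CARL-BEC Model with Quantized Mirror Motion

We now let a driven, damped mechanical mode $b$ supply the photon pairs. Reference [14] multiplies the mirror position by a prescribed modulation. We use instead the standard resonant photon-pair coupling [5–7], which has (1) as its classical limit:

$$
H_g=K+(\delta+V)n+i\eta(a^\dagger-a)+\frac{ig}{2}(a^{\dagger2}b-a^2b^\dagger)+i\gamma_mb_0(b^\dagger-b). \tag{13}
$$

The master equation gains the term $\gamma_m(2b\rho b^\dagger-b^\dagger b\rho-\rho b^\dagger b)$, with $\gamma_m>0$. The mirror starts in its free stationary coherent state, of amplitude $b_0=2\chi/g$. The constants $\delta$ and $\chi\neq0$ stay fixed as $g\to0$, and $\Gamma$ is given by (11). Let $n_g(t)$ be the mean photon number.

**Theorem 2.** *For all $g>0$ and $t\geq0$,*

$$
n_g(t)\le\frac{8\gamma_m\chi^2g^{-2}+\eta^2/\kappa}{\min(\kappa,\gamma_m)}. \tag{14}
$$

*For every $\tau>0$ with $\Gamma_+\tau<1$,*

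$$
1+n_g\big(\tau\ln(1/g)\big)=g^{-2\Gamma_+\tau+o(1)}\qquad(g\to0). \tag{15}
$$

*In particular, $\sup_tn_g(t)=g^{-2+o(1)}$ whenever $\Gamma>0$.*

The scale $g^{-2}$ is familiar from the parametric oscillator without atoms [7]. The new statement is (15).

**The ceiling.** The pair coupling conserves $n+2b^\dagger b$. The derivative of this operator is

$$
-2\kappa n-4\gamma_mb^\dagger b+2\gamma_mb_0(b+b^\dagger)+\eta(a+a^\dagger)\le-\kappa n-2\gamma_mb^\dagger b+2\gamma_mb_0^2+\eta^2/\kappa .
$$

Its initial mean is $2b_0^2$, and (14) follows.

**Upper bound in (15).** Write $b=b_0+\tilde b$ and $n_b=\tilde b^\dagger\tilde b$. The dynamics becomes (3), together with pure damping of $\tilde b$ and the perturbation

$$
H_1=\frac{ig}{2}(a^{\dagger2}\tilde b-a^2\tilde b^\dagger).
$$

Redefine $L=1+n+2n_b+\sum_j|p_j|$. Since $H_1$ commutes with $L$, (6) holds uniformly in $g$.

Put $\mathcal R=gL^{1/2+3\sigma}$ and $\mathcal E'=\mathcal E+n_b^k$, so that $cL^k\le\mathcal E'\le CL^{2k}$. The commutator bound of Lemma 1, with $M\le CL^2$, gives the first two of the estimates

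$$
\pm i[H_1,\mathcal W]\le C\mathcal R\mathcal E,\qquad
\pm i[H_1,\mathcal Z]\le C\mathcal R\mathcal E,\qquad
\pm i[H_1,n_b^k]\le C\mathcal R\mathcal E', \tag{16}
$$

where $k=1$ in the second. The third follows from the matrix elements of $H_1$.

Let $\mathsf H(\tau,\vartheta)$ be the statement that $\langle L^q\rangle_t\le C_qg^{-2\vartheta q}$ for all $q\geq1$, all small $g$ and all $t\le\tau\ln(1/g)$. Suppose it holds with $\vartheta<1$, and choose $\sigma$ so that $\vartheta(1+6\sigma)<1$. For any $\varepsilon>0$ we have $\mathcal R\le\varepsilon+C_{\varepsilon,q}\mathcal R^q$. For large $q$,

$$
\langle\mathcal R^q\mathcal E'\rangle_t\le Cg^{\,q[1-\vartheta(1+6\sigma)]-4k\vartheta}\longrightarrow0 . \tag{17}
$$

Damping does not increase $n_b^k$. Therefore (8), (16) and (17) give, for every $\Gamma'>\Gamma_+$,

$$
\frac{d}{dt}\langle\mathcal W+n_b^k\rangle\le2k\Gamma'\langle\mathcal W+n_b^k\rangle+C .
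$$

As $k$ is arbitrary, we have shown that

$$
\mathsf H(\tau,\vartheta)\text{ with }\vartheta<1\quad\Longrightarrow\quad\mathsf H(\tau,\vartheta')\text{ for every }\vartheta'>\Gamma_+\tau . \tag{18}
$$

On the other hand, (6) shows that $\mathsf H(\tau,\vartheta)$ implies $\mathsf H(\tau+\tau',\vartheta+C_*\tau'/2)$.

Given a target $\tau_*$ with $\Gamma_+\tau_*<1$, choose $\vartheta\in(\Gamma_+\tau_*,1)$ and a step $\tau'$ with $\vartheta+C_*\tau'/2<1$. Starting from $\mathsf H(0,\vartheta)$ and alternating the two implications, we reach $\tau_*$ in finitely many steps. A last use of (18) gives the upper bound.

**Lower bound in (15).** Only $\Gamma>0$ needs proof. The vector $\psi$ in (10) is a superposition of photon-loss histories with bounded weights, as described in Appendix B. Form the same superposition in the model (13), with no loss of $\tilde b$ quanta.

The resulting vector $\psi_g$ satisfies $\rho_g(t_0)\ge c|\psi_g\rangle\langle\psi_g|$, with $c$ independent of $g$. By Duhamel's formula it tends in $\mathcal S$ to $\psi$ times the vacuum of $\tilde b$. The state evolving from $\psi_g$ stays below $\rho_g(t)/c$, so it also obeys (17). In this state, (9) and (16) give

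$$
\frac{d}{dt}\langle\mathcal Z\rangle\ge2\Gamma'\langle\mathcal Z\rangle-C_0-o(1),\qquad t_0\le t\le\tau\ln(1/g).
$$

The strict inequality in (10) now yields $1+n_g(t)\ge ce^{2\Gamma't}$ for every $\Gamma'<\Gamma$. This proves (15). Letting $\tau\uparrow1/\Gamma$ and using (14) gives the last assertion. ∎

We finish with the parameters of [14]. Equation (4) implies that $\Gamma+\kappa$ is at most the time average of $2|\chi|$, which is $\epsilon_m\Omega/\pi$ for their modulation. Their classical-mirror examples have $\Omega=\omega_r$, $\epsilon_m\le0.3$ and $\kappa=0.1\,\omega_r$, so they all lie below threshold.

For the experimental values quoted there, $N=10^5$, $g_0=2\pi\times10.9$ MHz and $|\Delta|=2\pi\times32$ GHz. The resonances of the uniform condensate and of the grating then differ by $N|U|/2\approx2\pi\times0.7$ GHz. This is about a thousand times the larger of the two quoted cavity decay rates.

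## IV. Conclusion

We have found the exact threshold and growth rate of the dynamical Casimir effect in a cavity containing a recoiling condensate. The atoms enter the rate only through the frequency shift of a perfect grating. The comparison of the two mirrors in [14] also takes a precise form. Above threshold a classical mirror produces unbounded growth, while a weakly coupled quantized mirror follows the same rate up to a ceiling of order $g^{-2}$.

These are asymptotic statements at fixed $N$ within the single-mode dispersive model. They do not determine the prefactor or the onset time of the growth, and the part of the state that grows may have small weight. For the classical mirror at or below threshold, they exclude exponential growth but do not show that the photon number is bounded.

## Appendix A

This appendix proves Lemma 1. We work with the field and one atom, and sum over atoms at the end. The other atoms commute with the operators constructed here and only add a number in $[0,(N-1)u]$ to $\delta$. The construction does not depend on that number. All estimates are uniform in it and in $t$.

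**1. Weyl calculus.** Write $\alpha=(x+iy)/\sqrt2=\sqrt I\,e^{i\theta}$, and put

$$
m=2k,\qquad \mu=\frac{1-\sigma}2,\qquad \Lambda=(1+I^k+p^m)^{1/m}.
$$

Let $S^s$ be the class of smooth symbols, $\pi$-periodic in $z$, with

$$
|\partial_z^i\partial_{x,y,p}^jf|\le C_{ij}\Lambda^{s+\mu i-(1-\mu)j}.
$$

The associated metric is $\Lambda^{2\mu}dz^2+\Lambda^{2\mu-2}(dx^2+dy^2+dp^2)$. It is slowly varying and temperate because $\Lambda$ is Lipschitz and $\mu<1/2$. Its Planck function is $\Lambda^{-\sigma}$. We use three standard results [21, 22], with $M$ and $\mathcal E$ taken for one atom.

- **(W1)** If $f\in S^s$ and $f'\in S^{s'}$, then $\operatorname{Op}(f)\operatorname{Op}(f')$ has symbol $ff'+\{f,f'\}/2i$ modulo $S^{s+s'-2\sigma}$.
- **(W2)** If $f\in S^s$ with $s\geq0$, then $M^{-s/4}\operatorname{Op}(f)M^{-s/4}$ is bounded. So a real symbol of order below $m$ is *negligible*: $\pm\operatorname{Op}(f)\le\varepsilon\mathcal E+C_\varepsilon$ for every $\varepsilon>0$.
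- **(W3)** If $0\le f\in S^{2\sigma}$, then $\operatorname{Op}(f)$ is bounded below. This is the Fefferman-Phong inequality [21, Theorem 18.6.8].

More generally, if $0\le f\in S^s$ with $s<m+2\sigma$, then $\operatorname{Op}(f)$ is nonnegative up to a negligible term. To see this, apply (W3) to $\Lambda^{2\sigma-s}f$ and multiply on both sides by $\operatorname{Op}(\Lambda^{s/2-\sigma})$. The first-order brackets in (W1) cancel. All these inequalities pass from the line to periodic wave functions by Bloch decomposition.

**2. Equation of motion.** Let $v=\cos^2z$, let $F$ be a symbol, and write $F_\pm=F(p\pm1)$. The exact symbol of $i[nv,\operatorname{Op}(F)]$ is

$$
\sin2z\,\Big(I-\tfrac12-\tfrac18\nabla_{x,y}^2\Big)\frac{F_+-F_-}{2}-\partial_\theta\Big[\frac F2+\cos2z\,\frac{F_++F_-}{4}\Big].
$$

The remaining Hamiltonian terms are at most quadratic. Photon loss contributes $-\kappa(x\partial_x+y\partial_y)F+\frac\kappa2\nabla^2_{x,y}F$.

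Introduce the variables

$$
\nu=\sqrt{uI},\qquad P=p/\nu,\qquad e=P^2+v,\qquad r=4\chi\cos2\theta-2\kappa .
$$

The Heisenberg derivative of $\operatorname{Op}(F)$ then has symbol $\mathcal XF+\operatorname{Rem}F$, where

$$
\mathcal X=\nu D+\frac r2(\nu\partial_\nu-P\partial_P)-(\delta+uv+2\chi\sin2\theta)\partial_\theta+\partial_t,\qquad D=2P\partial_z-v'\partial_P . \tag{A1}
$$

Note that $De=0$. By Taylor's formula, each term of $\operatorname{Rem}F$ is a derivative of $F$ of order $j\in\{1,2,3\}$ in $(x,y,p)$, averaged over shifts of $p$ by at most one. Its coefficient is a trigonometric polynomial in $z$ times a polynomial in $(x,y)$ of degree at most $j-1$.

**3. The action.** Define

$$
\mathcal J(e)=\int_0^\pi[e-v(z')]_+^{1/2}\,dz',\qquad J=\nu\mathcal J(e).
$$

The function $J$ is continuous and homogeneous of degree one in $(x,y,p)$. It vanishes only where $p^2+\nu^2v=0$, and $J^2\le\pi^2(p^2+\nu^2v)$. In the region $e\geq2$ it is a smooth function of $(\nu^2,z,p)$, up to and including $\nu=0$.

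The function $\mathcal J$ is increasing, and smooth for $e\ne0,1$. On a periodic orbit of $D$, the time average of $P^2$ is $\mathcal J/(2\mathcal J')$.

For any $\varepsilon_1>0$ we shall construct a real symbol $F\in S^m$ with

$$
|F-J^m|\le\varepsilon_1\Lambda^m+C,\qquad \operatorname{Op}(\mathcal XF+\operatorname{Rem}F)\le2\varepsilon_1\mathcal E+C. \tag{A2}
$$

All symbols are cut off to vanish on a large bounded range of $\Lambda$, which affects only the constants $C$.

Fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Let $h\le1/8$ be small, and put

$$
d=e-1,\qquad \beta=\zeta(2e/h)+\zeta(2d/h),\qquad \Phi(e)=\int_0^e(1-\beta)(\mathcal J^m)'\,de' .
$$

Then $\Phi-\mathcal J^m\to0$ uniformly as $h\to0$, and $\nu^m\Phi$ is a smooth homogeneous symbol. By (A1),

$$
\mathcal X(\nu^m\Phi)=r\nu^m\big[k(\Phi-\mathcal J^m)+k\beta\mathcal J^m+\Upsilon\big],\qquad \Upsilon=(1-\beta)\big[k\mathcal J^m-P^2(\mathcal J^m)'\big]. \tag{A3}
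$$

The function $\Upsilon$ has zero average on every periodic orbit. Moreover, $\zeta(he)\Upsilon$ is supported on a compact family of regular orbits. So there is a smooth compactly supported $G_0(z,P)$ with $DG_0=-\zeta(he)\Upsilon$. Indeed, if $f$ has zero mean on orbits of period $T_e$, then $T_e^{-1}\int_0^{T_e}t\,e^{tD}f\,dt$ solves $DG=f$.

For $e\ge1/h$ we have $\nu^m\Upsilon=I\partial_IJ^m=O(\nu^2\Lambda^{m-2})=O(h)\Lambda^m$. The only term of (A3) left to control is $k\beta\mathcal J^m$ near the separatrix $d=0$.

**4. The escape function.** Put

$$
W=\sin z,\qquad B_\pm=P\pm W,\qquad \varrho=P^2+W^2,\qquad \lambda=\nu^{-\mu},\qquad \gamma=\sigma/4 .
$$

Then $d=P^2-W^2$ and $DB_\pm=\pm2\cos z\,B_\pm$. The function

$$
G=\cos z\,\big[(B_+^2+\lambda^2)^\gamma-(B_-^2+\lambda^2)^\gamma\big]
$$

is $\pi$-periodic. With the increasing function $\Theta(\varrho)=\varrho(\varrho+\lambda^2)^{\gamma-1}$, we find

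$$
DG=4\gamma\cos^2z\,[\Theta(B_+^2)+\Theta(B_-^2)]-2PW\big[(B_+^2+\lambda^2)^\gamma-(B_-^2+\lambda^2)^\gamma\big].
$$

Since $\max B_\pm^2\ge\varrho$, this gives $DG\ge4\gamma\Theta(\varrho)-C\varrho$ for $|d|\le1$ and $\lambda\le1$.

Now $|d|\le\varrho\le2P^2+|d|$. For $|d|\le2h$ and $\lambda^2\le h$ we also have $\Theta(\varrho)\ge(3h)^{\gamma-1}|d|$. Hence, for small $h$ and large $\nu$,

$$
DG+C_3P^2\ge\gamma\,\Theta(\varrho)\qquad\text{on }|d|\le2h, \tag{A4}
$$

with $C_3$ independent of $h$.

**5. The symbol $F$.** Define

$$
\ell=\nu^{-3\sigma},\qquad w=\zeta(d/h)\,(d^2+\ell^2)^{-1/4},\qquad \Psi=C_3\,\zeta(4d)\int_0^dw\,dd' .
$$

Because $w\le|d|^{-1/2}$ and $|\nu\partial_\nu w|\le w$, we have

$$
|\Psi|+|\nu\partial_\nu\Psi|+|\partial_d\Psi-C_3w|\le C\sqrt h .
$$

Set $F=F_0+F_1$, where

$$
F_0=\nu^m(\Phi+r\Psi),\qquad F_1=\nu^{m-1}(rG_0-r^2wG). \tag{A5}
$$

On the supports of $\Psi$, $G_0$ and $w$, the weights $\nu$ and $\Lambda$ are comparable. Each derivative of $\Psi$ or $w$ in $d$ costs at most $\nu^{3\sigma}\le\nu^\mu$. Each derivative of $G$ in $(z,P)$ costs at most $\nu^\mu$. Consequently:

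- derivatives of $F_0$ of order $j$ in $(x,y,p)$ lie in $S^{m-j(1-3\sigma)}$;
- $F_1\in S^{m-1+3\sigma/2}$.

By step 2, $\operatorname{Rem}F_0$ has order at most $m-1+9\sigma$, and $\operatorname{Rem}F_1$ has order at most $m-1/2$. Both are negligible. The same symbol bounds give $[a^2,\operatorname{Op}(F)]\in\operatorname{Op}(S^{m+3\sigma})$, and the first inequality of (A2) for small $h$.

The explicit formula for $DG$ shows that $\mathcal XF\in S^{m+3\sigma/2}$. Applied to $F_1$, the terms of (A1) other than $\nu D$ have order at most $m-1/2+\sigma$. The term $r\nu^m\Psi$ contributes $-C_3r^2\nu^mwP^2+O(\sqrt h)\nu^m$. Combining these facts with (A3) and (A4), we obtain for large $\Lambda$

$$
\mathcal XF\le o_h(1)\Lambda^m+C_4|r|\nu^m\mathbf 1_{|d|\le h}-\gamma r^2\nu^mw\,\Theta(\varrho). \tag{A6}
$$

Here $o_h(1)\to0$ as $h\to0$, and $C_4$ is independent of $h$.

**6. The uncertainty principle.** The negative term in (A6) vanishes at the lattice maximum $\varrho=0$. This is the classical obstruction noted in Section II. To remove it, put

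$$
\omega=r\nu^{k+5\sigma/8}\zeta(\varrho/\lambda^2),\qquad f_1=\frac{\omega P}{\lambda},\qquad f_2=\frac{\omega W\cos z}{\lambda},
$$

$$
\Sigma=f_1^2+f_2^2-(\partial_pf_1\,\partial_zf_2-\partial_zf_1\,\partial_pf_2).
$$

Both $f_1$ and $f_2$ lie in $S^{k+5\sigma/8}$. Apply (W1) to the nonnegative operator $\operatorname{Op}(f)^\dagger\operatorname{Op}(f)$ with $f=f_1-if_2$. The remainder has order $m-3\sigma/4$, and the field part of the Poisson bracket has still lower order. Thus $\operatorname{Op}(\Sigma)$ is nonnegative up to a negligible term.

We claim that there is $c_1>0$ such that, for any $A>0$, for $h$ small and then $\nu$ large,

$$
\gamma r^2\nu^mw\,\Theta(\varrho)\ge c_1\Sigma+Ar^2\nu^m\mathbf 1_{|d|\le h}. \tag{A7}
$$

The support of $\Sigma$ lies in $|d|\le2\lambda^2\le\ell$. For $|d|\le\ell$ we have $w\ge c\nu^{3\sigma/2}$ and $\lambda^{2\gamma}\ge\nu^{-\sigma/4}$, so

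$$
w\,\Theta(\varrho)\ge c\,\nu^{5\sigma/4}\min(1,\varrho/\lambda^2).
$$

There are four regions to check.

- If $\varrho\le\lambda^2$, this bound dominates $c_1(f_1^2+f_2^2)$ for small $c_1$. Since $\nu\lambda^2=\nu^\sigma$, the bracket in $\Sigma$ equals $r^2\nu^{m+\sigma/4}\cos2z$. Its product with $c_1$ exceeds $Ar^2\nu^m$ for large $\nu$.
- If $\varrho\ge\lambda^2$ and $|d|\le\ell$, then $\Sigma\le Cr^2\nu^{m+5\sigma/4}$. So (A7) again holds for small $c_1$ and large $\nu$.
- If $\ell\le|d|\le h$, then $\Sigma=0$ and $w\Theta\ge c|d|^{\gamma-1/2}\ge ch^{\gamma-1/2}$. This exceeds $A/\gamma$ for small $h$.
- If $|d|>h$, the right side of (A7) is zero.

We have $C_4|r|-Ar^2\le C_4^2/(4A)$. Choosing $A$ large and then $h$ small, (A6) and (A7) give

$$
\varepsilon_1\Lambda^m+C-\mathcal XF-c_1\Sigma\ge0 .
$$

This symbol has order $m+3\sigma/2<m+2\sigma$. By step 1, its quantization is nonnegative up to a negligible term. Adding $c_1\operatorname{Op}(\Sigma)$ proves the second inequality of (A2).

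**7. The operator $\mathcal P$.** The function $uI^kv+p^m$ vanishes wherever $J$ does. By homogeneity and compactness, for each $\varepsilon_0>0$ there is $B$ with

$$
uI^kv+p^m\le\varepsilon_0I^k+BJ^m .
$$

The right side is at least $c\Lambda^m-C$. So, for small $\varepsilon_1$, the symbol $2\varepsilon_0I^k+2BF$ exceeds the left side by at least $c\Lambda^m/2-C$. Define

$$
\mathcal P=\sum_j\operatorname{Op}(2\varepsilon_0I^k+2BF)_j+C .
$$

Step 1 gives the lower bound in (7), and (W2) gives the upper bound.

Since $V$ commutes with $n$, the Heisenberg derivative of $\operatorname{Op}(I^k)$ is at most a fixed multiple of $\mathcal E$. By (A2), therefore, $\dot{\mathcal P}\le C'(\varepsilon_0+B\varepsilon_1)\mathcal E+C$, with $C'$ independent of $\varepsilon_0$ and $\varepsilon_1$. Choose $\varepsilon_0$ and then $\varepsilon_1$ small.

The extra bound for $k=1$ follows from $J^2\le\pi^2(p^2+\nu^2v)$ and (A2). The commutator bound follows from step 5 and (W2). ∎

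## Appendix B

This appendix proves Lemma 2. For loss times $0<t_1<\dots<t_q<t_0$, define the history

$$
\psi(t_1,\dots,t_q)=\mathcal U(t_0,t_q)\,a\,\mathcal U(t_q,t_{q-1})\cdots a\,\mathcal U(t_1,0)\psi_0 .
$$

The quantum-jump expansion of (3) reads

$$
\rho(t_0)=\sum_{q\ge0}(2\kappa)^q\int|\psi(t_1,\dots,t_q)\rangle\langle\psi(t_1,\dots,t_q)|\,dt_1\cdots dt_q .
$$

Let $\psi$ be a finite sum of integrals of histories against bounded weights. The Cauchy-Schwarz inequality gives $\rho(t_0)\ge c|\psi\rangle\langle\psi|$, with $c$ depending only on the weights and on $\kappa$. The closure in $\mathcal S$ of these vectors contains every history and its derivatives in the loss times.

Differentiation in $t_i$ replaces the corresponding factor $a$ by $\mathcal Da$, where $\mathcal DA=\partial_tA+[A,\mathcal G]$. Let all loss times tend to zero. The closure then contains $\mathcal U(t_0,0)\mathcal K$. Here $\mathcal K$ is the closure of $\mathfrak A\psi_0$, and $\mathfrak A$ is the unital algebra generated by $a$, $\mathcal Da$ and $\mathcal D^2a$ at $t=0$. It remains to show that $|\alpha\rangle\otimes\varphi\in\mathcal K$.

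With $\mathcal M=\kappa+i\delta+iV$, direct calculation gives

$$
\mathcal Da=-\mathcal Ma+2\chi a^\dagger+\eta,
$$

$$
\mathcal D^2a=\big(\mathcal M^2-i\delta'-[V,K]+4\chi^2\big)a+2\chi'a^\dagger+\eta(2\chi-\mathcal M),
$$

where primes denote time derivatives. Since $\chi(0)\ne0$, the algebra contains

$$
A_1=a^\dagger+\iota Va,\qquad A_2=Ra-i\eta V .
$$

Here $\iota=-i/(2\chi(0))$, and $R$ equals $-[V,K]$ plus a polynomial in $V$.

Put $\Xi=|\nabla V|^2$, so that $[V,R]=2\Xi$. Then

$$
[A_1,A_2]=-R+2\iota\,\Xi a^2,\qquad [A_1,[A_1,A_2]]=-6\iota\,\Xi a,\qquad [A_1,\Xi a]=-\Xi .
$$

Hence $\Xi$ and $R$ belong to $\mathfrak A$.

For a multiplication operator $f$, we have $[R,f]=-2\nabla V\cdot\nabla f$. In the variables $\xi_j=\cos2z_j$,

$$
\Xi=u^2\sum_j(1-\xi_j^2),\qquad \nabla V\cdot\nabla=2u\sum_j(1-\xi_j^2)\partial_{\xi_j}.
$$

Repeated commutation of $R$ with $\Xi$ thus produces operators $\sum_jf(\xi_j)$ in which $f$ is a polynomial vanishing at $\pm1$. One such polynomial of each degree $2,3,\dots$ occurs, so they span all polynomials vanishing at $\pm1$. By approximation, $\mathcal K$ is invariant under $\sum_jf(\xi_j)$ for every smooth $f$ with $f(\pm1)=0$.

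Take a nonzero $f\in C_c^\infty(-1,1)$ supported close to $-1$, and let $\varphi\propto\prod_jf(\xi_j)$. Then $\langle V\rangle_\varphi$ is as small as we wish. By Newton's identities, $\varphi$ is a polynomial in the power sums $\sum_jf(\xi_j)^q$. Since the initial atomic wave function is constant, $|0\rangle\otimes\varphi\in\mathcal K$.

On the support of $\varphi$, $V$ coincides with $\sum_j\tilde f(\xi_j)$ for a smooth $\tilde f$ vanishing at $\pm1$. The operator $A_1-\iota\sum_j\tilde f(\xi_j)a$ preserves $\mathcal K$ and acts as $a^\dagger$ on every number state times $\varphi$. So all these vectors lie in $\mathcal K$, and therefore so does $|\alpha\rangle\otimes\varphi$. ∎
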